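\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\ct{{\rm x}}
\def\ds{{\delta^*}}
\def\ecc{{\sf ecc}}
\def\sw{{\sf w}}
\def\Pf{\noindent{\it Proof.\ \ }}
\def\pf{{\hfill $\Box$\bigskip}}

\begin{document}

\title{A Short Proof of the Pebbling Formula\\ for Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, sending one pebble along an edge costs a second
pebble. The pebbling number of a graph is the size of supply that
guarantees delivery to any vertex, wherever the supply starts. It is
hard to compute in general.

Alc\'on, Gutierrez, and Hurlbert found a formula for the pebbling number
of a split graph at every root. They deduced that the pebbling number
can be computed in $O(n^{1.41})$ time, and that it equals $n$ when the
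minimum degree is at least three. Their proof is an induction with many
cases.

We prove these results by a direct count. From an unsolvable
configuration we set aside at most four pebbles, after which the vertices
that can still move have disjoint, empty neighborhoods. The argument
takes about a page and gives one formula for all roots.
\end{abstract}

\section{Introduction}\label{Intro}

Graph pebbling models the delivery of a resource that is partly used up
along the way. A {\it configuration} $C$ on a connected graph $G=(V,E)$
with $n$ vertices assigns a number $C(v)\ge0$ of pebbles to each vertex,
and its {\it size} $|C|$ is their total. A {\it pebbling step} takes two
pebbles off a vertex and adds one to a neighbor. We call $C$
{\it $r$-solvable} if some sequence of steps brings a pebble to the
{\it root} $r$. The least $t$ for which all configurations of size $t$ are
$r$-solvable is $\pi(G,r)$, and the {\it pebbling number} is
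$\pi(G)=\max_r\pi(G,r)$. Always $\pi(G)\ge n$, and $G$ is {\it Class 0}
when equality holds.

Milans and Clark \cite{MilCla} showed that deciding whether $\pi(G)\le k$
is $\Pi_2^{\sf P}$-complete, so exact answers are sought in special
families. They are known for cubes and trees \cite{Chun}, and for graphs
of diameter two, where the value is $n$ or $n+1$ \cite{PaSnVo} and the two
cases have been characterized \cite{BlaSch,ClHoHu}.

Alc\'on, Gutierrez, and Hurlbert \cite{AGH} settled the case of
{\it split} graphs, those in which $V$ is the disjoint union of a clique
$K$ and an independent set $S$. Their proof, the only one we know, treats
three kinds of root separately. It relies on the Weight Function Lemma, the
diameter two characterization, and a formula for moving two pebbles to a
clique vertex. For roots of eccentricity three it proceeds by deleting
vertices, and so must follow how a maximum of four functions changes and
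when an exceptional graph appears or disappears. Here we reprove their
formulas with none of these ingredients. Our proof of the formulas quotes
no earlier result.

Several of our ideas do come from \cite{AGH}: the extremal configurations,
the reduction to finding a triangle, and the count over disjoint closed
neighborhoods that ends the proof of their Theorem 3. (Theorem numbers
refer to the arXiv version.) The proof of their Theorem 4 uses the same
count together with the removal of an inexpensive solution, a device they
developed further in \cite{Semi}. Our contribution is the observation that
one removal, of a cheapest way to put two pebbles on a clique vertex, lets
this count prove the whole theorem.

From now on $G$ is a connected split graph with $n\ge3$; the smaller ones
are complete and have $\pi(G,r)=n$. We write $N_v$ for the neighborhood of
$v$, $d_v=|N_v|$, $[N_v]=N_v\cup\{v\}$, and $C(U)=\sum_{v\in U}C(v)$.
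Vertices of $S$ are {\it cones}, and cones of degree one are {\it leaves}.
The cut vertices of $G$ are exactly the neighbors of leaves; they form the
set $X$, of size $\ct$. Let $D_3(r)$ be the set of vertices at distance
three from $r$. Two vertices are at distance three exactly when they are
cones with disjoint neighborhoods, and no distance is larger. We write
$\ecc(r)$ for the largest distance from $r$, and $\ds(G,r)$ for the least
degree of a vertex at that distance. An {\it $r$-Pyramid} consists of cones
$r,p,q$ and distinct $a,b,c\in K$ with
$$N_r=\{a,b\},\qquad N_p=\{a,c\},\qquad N_q=\{b,c\}.$$
A vertex is {\it empty} if it holds no pebble and {\it big} if it holds at
least two. A step is {\it greedy} if it goes closer to $r$ and
{\it semigreedy} if it goes no farther from $r$. We say that $G$ is
{\it $r$-(semi)greedy} if every configuration of size at least $\pi(G,r)$
can reach $r$ by such steps alone.

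Section \ref{Count} contains the count. In Section \ref{Rooted} we state
the formula for $\pi(G,r)$ and give the lower bounds, and in Section
\ref{Proof} we prove the upper bound. Section \ref{Ecc} translates the
formula into the three formulas of \cite{AGH}. Section \ref{Algo} derives
$\pi(G)$ and the algorithms, and Section \ref{Remarks} has some further
consequences.

\section{The Counting Lemma}\label{Count}

For a configuration $C$ and $y\in K$, define
$$f_C(y)=C(y)+\sum_{v\in N_y\cap S}\lfloor C(v)/2\rfloor .$$
This is the number of pebbles that $y$ can collect by steps from cones.
Call $C$ {\it inert} if $f_C(y)\le1$ for every $y\in K$.

\begin{lem}\label{CL}
{\rm\bf [Counting Lemma]}
Let $C$ be inert, and let $B$ be its set of big vertices. Then $B$ consists
of cones with pairwise disjoint neighborhoods. If $Z$ is any set of empty
vertices having no neighbor in $B$, then
$$|C|\le n-|Z|+\sum_{v\in B}(2-d_v).$$
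\end{lem}

\Pf
Since $f_C\le1$, no clique vertex is big, no cone holds four or more
pebbles, and every neighbor of a big cone is empty and adjacent to no other
big cone. So the sets $[N_v]$ with $v\in B$ are disjoint from each other
and from $Z$, and each holds at most $3=|[N_v]|+2-d_v$ pebbles. Each
remaining vertex holds at most one pebble, and those in $Z$ hold none.
\pf

The only positive terms of the sum come from big leaves. Each of these
contributes $1$, and their neighbors are distinct members of $X$.

\section{Rooted Pebbling Numbers}\label{Rooted}

Fix a root $r$. Put $\ct^r=|X-\{r\}|$, and let $\psi_r$ be $1$ if $G$ has
an $r$-Pyramid and $0$ if not. For $s\in D_3(r)$ put
$$\ct_{rs}=|X-N_r-N_s|\qquad\hbox{and}\qquad
\tau(r,s)=\ct_{rs}+6-d_r-d_s .$$
Finally, let
$$m(G,r)=\max\big(\{\ct^r,\psi_r\}\cup\{\tau(r,s)\mid s\in D_3(r)\}\big).$$

When $r$ is a cone we use the following configurations, whenever the
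vertices they name exist. Each has one pebble on every vertex not mentioned.
\begin{quote}
\begin{itemize}
\item[$C_r$:] $[N_r]$ is empty and one vertex outside it has $3$ pebbles.
The size is $n+1-d_r$.
\item[$C_{rs}$:] $[N_r]$ and $N_s$ are empty and $s\in D_3(r)$ has $7$
pebbles. The size is $n+5-d_r-d_s$.
\item[$C_P$:] in an $r$-Pyramid, $r,a,b,c$ are empty and $p,q$ have $3$
pebbles each. The size is $n$.
\end{itemize}
\end{quote}

\begin{lem}\label{unsolv}
None of $C_r$, $C_{rs}$, $C_P$ is $r$-solvable.
\end{lem}

\Pf
We use a weight argument of the usual kind (compare \cite{Moew}). For
$C_{rs}$, let $U=V-[N_r]-[N_s]$ and
$$\sw(C)=8C(r)+4C(N_r)+4\sum_{v\in U}\lfloor C(v)/2\rfloor+2C(N_s)+C(s).$$
A step from $s$ loses weight $2$ and gains $2$. A step from $U\cup N_s$
loses $4$ and gains at most $4$. A step from $[N_r]$ loses at least $8$ and
gains at most $8$. So the weight never increases. It starts at $7$, while a
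pebble on $r$ needs weight $8$. For $C_r$, take $U=V-[N_r]$ and drop the
last two terms; the weight now starts at $4$.

In $C_P$ the first two steps must be one from $p$ and one from $q$. Unless
both go to $c$, no big vertex is left. If both do, the result is contained
in a configuration $C_r$.
\pf

The next lemma is the familiar folding of a leaf into its neighbor.

\begin{lem}\label{leaf}
Let $w\ne r$ be a leaf with neighbor $y\ne r$. If $C$ is $r$-unsolvable and
$C(w)=C(y)=1$, then it stays $r$-unsolvable when changed to have $3$
pebbles on $w$ and none on $y$.
\end{lem}

\Pf
Given a configuration $D$, form $\hat D$ on $G-w$ by adding
$\lfloor D(w)/2\rfloor$ pebbles to $y$. A step from $w$ to $y$ does not
change $\hat D$, a step from $y$ to $w$ only takes pebbles from $\hat D$,
and any other step can be copied in $\hat D$. So $\hat D$ is $r$-solvable
whenever $D$ is. If $D$ is the changed configuration, then $\hat D$ is the
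restriction of $C$ to $G-w$, which is $r$-unsolvable.
\pf

\begin{thm}\label{main}
Every root $r$ satisfies $\pi(G,r)=n+m(G,r)$. Moreover, $G$ is
$r$-semigreedy, and it is $r$-greedy if $r\in K$.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{Proof}

We first check the lower bound, term by term. The configuration $C_P$ gives
$\pi(G,r)\ge n+1$ when $\psi_r=1$. Applying Lemma \ref{leaf} to $C_{rs}$ at
each vertex of $X-N_r-N_s$ gives $\pi(G,r)\ge n+\tau(r,s)$. If $r$ is not a
leaf, put one pebble on every vertex but $r$ and apply Lemma \ref{leaf} at
each vertex of $X-\{r\}$; this gives $\pi(G,r)\ge n+\ct^r$. If $r$ is a
leaf, the same bound comes from $C_r$ when $\ct=1$. When $\ct\ge2$ it holds
because a leaf $s$ at another cut vertex has $\tau(r,s)=\ct+2$.

For the upper bound, let $C$ have no semigreedy $r$-solution or, if
$r\in K$, no greedy one. In particular $C(r)=0$. We must show that
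$$|C|\le n-1+m(G,r).$$

\subsection{$C$ is inert}

This case includes every root $r\in K$. Indeed, no big cone is adjacent to
such a root, so $f_C(r)=0$ and all steps from big cones are greedy. A
vertex $y\in K$ with $f_C(y)\ge2$ would therefore give a greedy solution.

Whether or not $r\in K$, the root is empty and has no big neighbor. The big
leaves thus have distinct neighbors in $X-\{r\}$, and Lemma \ref{CL} with
$Z=\{r\}$ gives $|C|\le n-1+\ct^r$.

\subsection{$C$ is not inert}

Now $r$ is a cone, so $\ct^r=\ct$. Every step below goes from a cone to
$K$, from $K-N_r$ to $N_r$, or from $N_r$ to $r$, and hence is semigreedy.
Such steps therefore cannot put two pebbles on a vertex of $N_r$.

Choose a smallest subconfiguration $Q\le C$ that is not inert, and a vertex
$y\in K$ with $f_Q(y)\ge2$. Then $y\notin N_r$, and $Q$ has one of three
forms.
\begin{itemize}
\item $|Q|=2$: two pebbles on $y$.
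\item $|Q|=3$: one pebble on $y$ and a pair on a cone adjacent to $y$. By
minimality, $C(y)=1$.
\item $|Q|=4$: a pair on each of the cones $u,v\in N_y$, where possibly
$u=v$. By minimality, $C(N_u\cup N_v)=0$.
\end{itemize}
Through $y$, the pebbles of $Q$ can deliver one pebble to whichever vertex
of $N_r$ we like. So the remainder $D=C-Q$ can supply none to $N_r$. It
follows that $f_D=0$ on $N_r$ and $f_D\le1$ on $K-N_r$. Thus $D$ is inert,
and Lemma \ref{CL} applies to it with $Z=[N_r]$.

\begin{enumerate}
\item
{\it $D$ has a big vertex $s$.}
As $f_D=0$ on $N_r$, we have $s\in D_3(r)$. The big leaves of $D$ other
than $s$ have distinct neighbors in $X-N_r-N_s$. Hence
$$|C|\le 4+n-(1+d_r)+(2-d_s)+\ct_{rs}=n-1+\tau(r,s).$$

\item
{\it $D$ has no big vertex.}
If $D$ leaves $z$ vertices outside $[N_r]$ empty, then
$$|C|=n-1-d_r+|Q|-z.$$
We have $2-d_r\le\ct$, because the neighbor of a leaf is a cut vertex. So
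we are done if $|Q|-z\le2$. When $|Q|\ge3$ the vertex $y$ is empty in $D$,
so the only case left is $|Q|=4$ and $z=1$. In that case
$$|C|=n-1+(3-d_r)\qquad\hbox{and}\qquad N_u\cup N_v\subseteq N_r\cup\{y\}.$$

If $u$ is a leaf, then $u\in D_3(r)$ and $\tau(r,u)\ge5-d_r$, which
suffices; likewise for $v$. Otherwise $u$ has a neighbor $a\in N_r$ and $v$
has a neighbor $b\in N_r$. No vertex of $N_r$ is adjacent to both $u$ and
$v$, since it could collect two pebbles. So $u\ne v$ and $a\ne b$. If
$d_r\ge3$, then $|C|\le n-1$. If $d_r=2$, then $N_r=\{a,b\}$,
$N_u=\{a,y\}$, and $N_v=\{b,y\}$. This is an $r$-Pyramid, and
$|C|=n=n-1+\psi_r$.
\end{enumerate}
In every case $|C|\le n-1+m(G,r)$, and the theorem follows.
\pf

\section{Eccentricities Two and Three}\label{Ecc}

We now confirm that Theorem \ref{main} gives Theorems 2, 3, and 11 of
\cite{AGH} as they are stated there. In that paper $G$ is
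{\it $r$-Pereyra} if some $r$-Pyramid contains no cut vertex, and
{\it $r$-Phoenix} if in addition $\ecc(r)=3$ and $\ds(G,r)\ge4$. When
$\ecc(r)=3$, choose $s\in D_3(r)$ of least degree, let $\ct_0$ count the
cut vertices in $N_r$ that are adjacent to a cone other than $r$, and let
$t(G,r)$ be the largest of
\begin{align*}
t_{rs}&=n+\ct_{rs}+6-d_r-d_s, & t_r&=n+\ct_{rs}+2-d_r,\\
t_s&=n+\ct_{rs}+\ct_0+2-d_s, & t_0&=n+\ct_{rs}+\ct_0 .
\end{align*}

\begin{cor}\label{old}
The rooted pebbling numbers of $G$ are as follows.
\begin{enumerate}
\item If $r\in K$, then $\pi(G,r)=n+\ct^r$.
\item If $r$ is a cone with $\ecc(r)=2$, then $\pi(G,r)$ is $n+\ct+1$ when
$G$ is $r$-Pereyra, and $n+\ct$ when it is not.
\item If $\ecc(r)=3$, then $\pi(G,r)$ is $t(G,r)+1$ when $G$ is
$r$-Phoenix, and $t(G,r)$ when it is not.
\end{enumerate}
\end{cor}

\Pf
Part 1 is immediate. For a cone $r$, note that $X\subseteq N_r$ unless
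$D_3(r)$ contains a leaf. In part 2, therefore, $G$ is $r$-Pereyra exactly
when $\psi_r=1$ and $\ct=0$, which is exactly when $\psi_r>\ct$.

In part 3, the vertex $s$ maximizes $\tau(r,\cdot)$. Indeed, a leaf in
$D_3(r)$ gives $|X-N_r|+4-d_r$, which no other vertex exceeds, and if there
is no such leaf then only the degree matters. Let $\epsilon$ be $1$ if
$d_s=1$ and $0$ otherwise, so that $\ct=\ct_{rs}+|X\cap N_r|+\epsilon$. We
claim that
$$t(G,r)=\max\{n+\ct,\ t_{rs}\}=n+\max\{\ct,\tau(r,s)\}.$$
If $d_r\ge2$, then $\ct_0=|X\cap N_r|$, so $t_r\le\max\{t_s,t_0\}=n+\ct$.
If $d_r=1$, then $\ct_0\le1$, so $t_s\le t_{rs}$ and
$t_0\le t_r=n+\ct-\epsilon$; and when $\epsilon=1$ we have
$t_{rs}=n+\ct+2$. This proves the claim. The term $\psi_r$ raises the
maximum, by one, exactly when $\psi_r=1$, $\ct=0$, and $d_s\ge4$. Since
$d_s\ge4$ forces $X\subseteq N_r$, this says that $G$ is $r$-Phoenix.
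\pf

\section{Algorithms}\label{Algo}

Maximizing over roots gives Theorem 16 of \cite{AGH}, here with no
restriction on the diameter.

\begin{thm}\label{SplitPi}
The pebbling number of $G$ is as follows.
\begin{enumerate}
\item If $\ct\ge2$, then $\pi(G)=n+\ct+2$.
\item If $\ct=1$, let $w$ be any leaf. Then $\pi(G)=n+5-\ds(G,w)$ when
$\ecc(w)=3$ and $\ds(G,w)\le4$, and $\pi(G)=n+1$ otherwise.
\item If $\ct=0$, let $\delta$ be the least value of $\ds(G,r)$ over the
cones $r$ with $d_r=2$ and $\ecc(r)=3$, or $\infty$ if there are none. Then
$$\pi(G)=\begin{cases}
n+4-\delta&\hbox{if }\delta\le3;\\
n+1&\hbox{if $\delta>3$ and $G$ has a Pyramid;}\\
n&\hbox{otherwise.}
\end{cases}$$
\end{enumerate}
\end{thm}

\Pf
By Theorem \ref{main}, $\pi(G)-n$ is the largest of $\ct$, the numbers
$\psi_r$, and the numbers $\tau(r,s)$. For a cone $v$ put
$\rho_v=d_v+|X\cap N_v|$. Then $\rho_v\ge2$, with equality for leaves, and
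$$\tau(r,s)=\ct+6-\rho_r-\rho_s .$$
If $\ct\ge2$, the greatest possible value $\ct+2$ is attained by two leaves
at different cut vertices. If $\ct=1$, any two cones at distance three
include one, say $s$, that is not adjacent to the cut vertex. Then
$s\in D_3(w)$ and $\tau(r,s)\le\tau(w,s)=5-d_s$. If $\ct=0$, then
$\tau(r,s)=6-d_r-d_s$, which is positive only when one degree is $2$ and
the other is $2$ or $3$.
\pf

We assume that $G$ is given by adjacency lists together with their lengths;
if the degrees are not supplied, one must add the time to read the graph.
We use two published results. Hammer and Simeone \cite{HamSim} showed that
if the degrees of a split graph are $d_1\ge\dots\ge d_n$ and
$k=\max\{i\mid d_i\ge i-1\}$, then the first $k$ vertices form a clique and
the others are independent. So $K$ and $S$, and then $X$, are found in
$O(n)$ time. The second result concerns triangles. Suppose that $k\times k$
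matrices can be multiplied in $O(k^\omega)$ time, and put
$\beta=2\omega/(\omega+1)$; the value $\omega=2.376$ gives $\beta<1.41$.

\begin{alg}\label{tri}
{\rm [\cite{AlYuZw}, Theorem 3.5]}
A graph with $e$ edges can be tested for a triangle in $O(e^\beta)$ time.
\end{alg}

\begin{cor}\label{time}
For a split graph $G$, each $\pi(G,r)$ can be computed in linear time, and
$\pi(G)$ in $O(n^\beta)$ time.
\end{cor}

\Pf
As in \cite{AGH}, let $H$ be the graph on $K$ whose edges are the
neighborhoods of the cones of degree two. It has at most $n$ edges, and its
triangles correspond to Pyramids. Thus $\psi_r=1$ exactly when $r$ is a cone
of degree two whose neighbors have a common neighbor in $H$. The other
terms of $m(G,r)$ are found by scanning the adjacency lists once.

For $\pi(G)$ we use Theorem \ref{SplitPi}. Case 1 needs no more work. In
case 2, $D_3(w)$ is the set of cones missing from the list of the cut
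vertex, and is found in $O(n)$ time. In case 3, Algorithm \ref{tri} applied
to $H$ detects a Pyramid, and it remains to find $\delta$ when
$\delta\le3$. We do so by the inclusion--exclusion count of disjoint sets
(see \cite{BHKK}). Let $c(T)$ be the number of cones of degree two whose
neighborhood contains $T$. The number of such cones at distance three from
a cone $v$ is
$$\sum_{T\subseteq N_v}(-1)^{|T|}c(T).$$
We need this only for $d_v\le3$. That involves at most $8n$ sets $T$, each
of size at most three, so one radix sort yields all the required values
$c(T)$ in $O(n)$ time. The least $d_v$ with a positive sum is $\delta$, and
if there is none then $\delta>3$.
\pf

\section{Remarks}\label{Remarks}

The Class 0 result of \cite{AGH} can be read directly from Theorem
\ref{main}.

\begin{cor}
Every connected split graph of minimum degree at least three is Class 0.
\end{cor}

\Pf
There is no leaf and no Pyramid, and every $\tau(r,s)$ is at most $0$. So
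$m(G,r)=0$ for all $r$.
\pf

The formula for moving two pebbles, which \cite{AGH} proves as a step
toward the main theorem, now follows from it. Let $r\in K$ have
eccentricity two, put $\delta=\ds(G,r)$, and form $G'$ by attaching a new
leaf $r'$ to $r$. A configuration on $G'$ is $r'$-unsolvable exactly when
$r'$ is empty and two pebbles cannot be placed on $r$. So the number of
pebbles that guarantees two on $r$ is $\pi(G',r')$. By Theorem \ref{main}
this is $n+\ct^r+4$ if $\delta=1$, and $n+\max\{2,6-\delta\}$ if
$\delta\ge2$.

Alc\'on and Hurlbert \cite{AlcHur} have shown that all chordal graphs are
semigreedy, and they conjecture that the pebbling number of a Pyramid-free
chordal graph is computable in polynomial time. Our argument depends on the
fact that two pebbles anywhere in $K-N_r$ can serve every neighbor of the
root. It would be interesting to know whether a similar count can be
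carried along a tree of cliques.

\begin{thebibliography}{99}

\bibitem{AGH}
L. Alc\'on, M. Gutierrez, and G. Hurlbert,
Pebbling in split graphs,
{\it SIAM J. Discrete Math.} {\bf 28} (2014), 1449--1466; arXiv:1211.4049.

\bibitem{Semi}
L. Alc\'on, M. Gutierrez, and G. Hurlbert,
Pebbling in semi-2-trees,
{\it Discrete Math.} {\bf 340} (2017), 1467--1480.

\bibitem{AlcHur}
L. Alc\'on and G. Hurlbert,
Pebbling in powers of paths, arXiv:2112.09753.

\bibitem{AlYuZw}
N. Alon, R. Yuster, and U. Zwick,
Finding and counting given length cycles,
{\it Algorithmica} {\bf 17} (1997), 209--223.

\bibitem{BHKK}
A. Bj\"orklund, T. Husfeldt, P. Kaski, and M. Koivisto,
Counting paths and packings in halves, arXiv:0904.3093.

\bibitem{BlaSch}
A. Blasiak and J. Schmitt,
Degree sum conditions in graph pebbling,
{\it Australas. J. Combin.} {\bf 42} (2008), 83--90.

\bibitem{Chun}
F. R. K. Chung,
Pebbling in hypercubes,
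{\it SIAM J. Discrete Math.} {\bf 2} (1989), 467--472.

\bibitem{ClHoHu}
T. Clarke, R. Hochberg, and G. Hurlbert,
Pebbling in diameter two graphs and products of paths,
{\it J. Graph Theory} {\bf 25} (1997), 119--128.

\bibitem{HamSim}
P. L. Hammer and B. Simeone,
The splittance of a graph,
{\it Combinatorica} {\bf 1} (1981), 275--284.

\bibitem{MilCla}
K. Milans and B. Clark,
The complexity of graph pebbling,
{\it SIAM J. Discrete Math.} {\bf 20} (2006), 769--798.

\bibitem{Moew}
D. Moews,
Pebbling graphs,
{\it J. Combin. Theory Ser. B} {\bf 55} (1992), 244--252.

\bibitem{PaSnVo}
L. Pachter, H. S. Snevily, and B. Voxman,
On pebbling graphs,
{\it Congr. Numer.} {\bf 107} (1995), 65--80.

\end{thebibliography}

\end{document}
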